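\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\spr}{spread}
\DeclareMathOperator{\dgr}{degree}

\title[The structure theorem for Young's lattice]{The structure theorem for Young's lattice via repeated parts: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V.~Dhand refined K.~O'Hara's decomposition of Young's lattice $L(m,n)$ by a statistic called the signature, and stated that each level set is a split extension of a smaller level set by a lattice $L(r,\ell)$. We give a short proof of this structure theorem in corrected form. An affine change of coordinates turns maximal pairs into pairs of equal parts of a partition, and the theorem then amounts to dividing multiplicities by two. The correction is unavoidable: one clause of the original statement, that the projection preserves order, fails in $L(3,3)$. We determine exactly when that clause holds. We prove the other clauses, and the resulting chain decomposition, without restriction.
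\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $L(m,n)$ be Young's lattice of partitions $\la=(0\le\la_1\le\dots\le\la_m\le n)$, compared part by part and ranked by $\rk(\la)=\sum\la_i$. Its rank numbers are the coefficients of a Gaussian polynomial, and they form a unimodal sequence (see \cite{Pr,Z} for the history). O'Hara \cite{O} explained this combinatorially. She sorted partitions by two statistics, spread and degree, and factored each class, as a ranked set, into smaller ones.

Dhand \cite{Dh1,Dh2} brought the partial order into this picture by using a finer statistic, the signature $(d_0,\dots,d_k)$, where $k=\lfloor n/2\rfloor$. Write $Q_n(d_0,\dots,d_k)$ for its level sets, and put:
\begin{equation}\label{parameters}
s=\sum_{j} d_j,\qquad \ell=\sum_{j}(n-2j)d_j,\qquad r=1+\min\{j\mid d_j>0\}.
\end{equation}
We assume $\ell>0$, since otherwise the level set is a point and there is nothing to decompose. The main theorem of \cite{Dh2} (Theorem 4.1 there) concerns the diagram:
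\[ \xymatrix{ L(r,\ell)\ar[r] & Q \ar@<0.4ex>[r]^{\om} & B \ar@<0.4ex>[l]^{\beta} } \]
where $Q=Q_n(d_0,\dots,d_k)$ and $B=Q_{n-2r}(d_r,\dots,d_k)$. It asserts that this is a \emph{split extension}: every fiber of $\om$ is isomorphic to $L(r,\ell)$ as a ranked poset, $\beta$ is an order-preserving section of $\om$, and $\om$ is order-preserving.

The order on a level set can be read in two ways. The \emph{inclusion order} is the one induced from $L(m,n)$. The \emph{edge order} is generated by the covering relations of $L(m,n)$ with both ends in the level set; these are the relations examined in the proof in \cite{Dh2}. Under either reading, the assertion that $\om$ preserves order is false in general. In fact, no choice of maps makes $Q_3(1,1)$ a split extension of the stated kind (Example \ref{counter}). We prove everything else, and we find the exact range of validity of that assertion.

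\subsection*{Theorem} For either order, every fiber of $\om$ is isomorphic to $L(r,\ell)$ as a ranked poset, and $\beta$ is an order-preserving section of $\om$. The map $\om$ preserves the edge order if and only if $d_{r-1}\ge2$ or $|B|=1$, and it preserves the inclusion order if and only if $|B|=1$. For every signature, the diagram is a split extension for the edge order once we delete the edges of $Q$ along which the rank of $\om$ drops.

The chain decomposition of $L(m,n)$ announced in \cite{Dh2} follows in full.

The proof in \cite{Dh2} moves maximal pairs one at a time by a raising and lowering algorithm. It must show that the algorithm preserves the signature, find the lengths of the resulting chains, and compare runs of the algorithm on different inputs. We need none of these steps. Instead we attach a partition $h(\fa)$ to each element $\fa$ by an affine formula, and read off both its fiber and its position $\la$ in that fiber from one equation:
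\[ h(\fa)=h(\om(\fa))\cup\la\cup\la. \]

The entries of $h(\fa)$ have occurred before as distances traveled by a single pair. The entry at the leftmost maximal pair is the number $\delta_1$ of \cite{Dh2}. The same moves appear as Warnaar's particle motion \cite{W}, and Dousse, Jouhet, and Konan \cite{DJK} (see also \cite{DJJ}) use sums of the same kind to compute where a particle stops. At the level of ranked sets the factorization is O'Hara's, and the maps $\om$, $\beta$, and $\Delta$ below are Dhand's. What we add is to treat all these sums together as a partition, which makes the motion unnecessary and the order relations visible.

The paper is organized as follows. Section \ref{signature} contains the definitions. In section \ref{slack}, we introduce $h(\fa)$ and establish the equation above. In section \ref{structure}, we deduce the theorem, the counterexample, and the chain decomposition. No result from the cited papers is used.

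\section{Maximal pairs and the signature}\label{signature}

By recording the number $a_i$ of parts equal to $i$, we identify $L(m,n)$ with:
\[ A_n(m)=\{\fa=(a_0,\dots,a_n)\in\mathbb Z_{\ge0}^{n+1}\mid a_0+\dots+a_n=m\}. \]
We allow the empty sequence, with $n=-1$, and we always set $a_{-1}=a_{n+1}=0$. Let $p_i(\fa)=a_0+\dots+a_i$ be the number of parts that are at most $i$. Then:
\begin{equation}\label{order}
\fa\le\fa'\iff p_i(\fa)\ge p_i(\fa')\ \text{ for all } i.
\end{equation}
A covering relation, or \emph{edge}, $\fa\to\fa'$ moves one unit from $a_i$ to $a_{i+1}$ for some $0\le i<n$. Equivalently, it lowers $p_i$ by one and fixes the other $p_j$. The \emph{weight} of $\fa$ is:
\[ \wt(\fa)=mn-2\rk(\fa)=\sum_i(n-2i)a_i. \]
Complementation $\tau$ replaces each part $i$ by $n-i$, so it reverses $\fa$. We also use the symbols $p_i$, $\wt$, and $\tau$ for partitions written as lists of parts.

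The \emph{spread} of $\fa$ is the largest of the sums $a_i+a_{i+1}$ for $-1\le i\le n$. Suppose that $n\ge1$. Then this value is attained by some $(a_i,a_{i+1})$ with $0\le i<n$, and any such pair is called \emph{maximal}. The \emph{degree} of $\fa$ is the largest number of disjoint maximal pairs, and $\om(\fa)$ is what remains when that many disjoint maximal pairs are erased. The choice of pairs is immaterial: a run of $c$ overlapping maximal pairs reads $x,y,x,y,\dots$, and erasing $\lceil c/2\rceil$ of them leaves either nothing or a single $x$.

The \emph{signature} is given by $\sigma(\fa)=\fa$ for $n\le0$, and for $n\ge1$ by:
\begin{equation}\label{sig}
\sigma(\fa)=\bigl(0^{\dgr(\fa)-1},\ \spr(\fa)-\spr(\om(\fa)),\ \sigma(\om(\fa))\bigr),
\end{equation}
where exponents denote repetition. The set $Q_n(d_0,\dots,d_k)$ consists of all $(a_0,\dots,a_n)$ with signature $(d_0,\dots,d_k)$.

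\subsection{Proposition}\label{sums} If $\fa\in A_n(m)$ has signature $(d_0,\dots,d_k)$, then:
\[ k=\lfloor n/2\rfloor,\qquad \spr(\fa)=\sum_j d_j,\qquad m=\sum_j(j+1)d_j. \]

\begin{proof}
This is clear for $n\le0$. Otherwise, let $\fa$ have degree $r$ and spread $s$, and let $s'$ be the spread of $\om(\fa)\in A_{n-2r}(m-rs)$. By induction, $k=r+\lfloor(n-2r)/2\rfloor$, the first sum is $(s-s')+s'=s$, and the second is $r(s-s')+(m-rs)+rs'=m$.
\end{proof}

In particular, the parameters in \eqref{parameters} satisfy $\ell=(n+2)s-2m$.

\section{The slack partition}\label{slack}

Fix integers $s$ and $\ell$. Let $W$ be the set of all $\fa\in A_n(m)$, with $n$ and $m$ allowed to vary, such that:
\[ \spr(\fa)\le s\qquad\text{and}\qquad (n+2)s-2m=\ell. \]
The \emph{slacks} of $\fa\in W$ are the numbers $s-a_{j-1}-a_j$ for $0\le j\le n+1$. They are non-negative and add up to $\ell$, so their partial sums:
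\begin{equation}\label{h}
h_i(\fa)=\sum_{j=0}^{i}(s-a_{j-1}-a_j)=(i+1)s-p_{i-1}(\fa)-p_i(\fa)
\end{equation}
satisfy $0=h_{-1}\le h_0\le\dots\le h_{n+1}=\ell$. The \emph{slack partition} of $\fa$ is:
\[ h(\fa)=(h_0,\dots,h_n)\in L(n+1,\ell). \]
Note that $a_i+a_{i+1}=s$ exactly when $h_i=h_{i+1}$.

\subsection{Proposition}\label{dictionary} Let $\fa,\fa'\in W\cap A_n(m)$.

(1) If $h(\fa)=h(\fa')$, then $\fa=\fa'$. If $\fa\le\fa'$, then $h(\fa)\le h(\fa')$.

(2) There is an edge $\fa\to\fa'$ moving a unit from $a_i$ to $a_{i+1}$ if and only if $h(\fa')$ comes from $h(\fa)$ by adding one to $h_i$ and to $h_{i+1}$.

(3) We have $h(\tau\fa)=\tau h(\fa)$ and $\wt(h(\fa))=2\wt(\fa)$.

\begin{proof}
Put $e_j=p_j(\fa)-p_j(\fa')$. Then $e_{-1}=0$ and $h_j(\fa')-h_j(\fa)=e_{j-1}+e_j$. These equations determine the $e_j$ successively, and (1) and (2) follow. Reversing $\fa$ reverses its slacks, so $h_{n-i}(\tau\fa)=\ell-h_i(\fa)$. Finally:
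\[ \wt(h(\fa))=\sum_{i=0}^n(\ell-2h_i)=\sum_{i=0}^n\Bigl((n-2i)s+2\sum_{j<i}a_j-2\sum_{j>i}a_j\Bigr)=2\sum_{j=0}^n(n-2j)a_j. \qedhere \]
\end{proof}

We write $\cup$ for the union of partitions as multisets, with zero parts counted. The next lemma says that two equal parts can always be removed from, or added to, a slack partition.

\subsection{Lemma}\label{pairs}
(1) Let $\fa\in W$ and $a_i+a_{i+1}=s$, where $0\le i<n$. Erasing $a_i,a_{i+1}$ gives an element of $W$, whose slack partition is $h(\fa)$ with $h_i,h_{i+1}$ erased.

(2) Let $\fb\in W$ and $0\le t\le\ell$. Then $h(\fb)\cup(t,t)=h(\fa)$ for some $\fa\in W$.

\begin{proof}
Compare two sequences:
\[ \fb=(\dots,u,v,\dots),\qquad \fa=(\dots,u,x,y,v,\dots),\qquad x+y=s, \]
where $u$ and $v$ may be the zeros placed at the ends. They have the same value of $(n+2)s-2m$. Their slacks agree, except that the slack $s-u-v$ of $\fb$ is replaced in $\fa$ by three slacks with the same total:
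\[ y-u,\qquad 0,\qquad x-v. \]
This proves (1). For (2), choose $i$ with $h_{i-1}(\fb)\le t\le h_i(\fb)$, and insert between $u=b_{i-1}$ and $v=b_i$ the entries:
\[ x=v+h_i(\fb)-t,\qquad y=u+t-h_{i-1}(\fb). \]
They are non-negative with sum $s$, and the three new slacks are $t-h_{i-1}(\fb)$, $0$, and $h_i(\fb)-t$, as required.
\end{proof}

Part (1), with $s=\spr(\fa)$, also shows that $\om$ never increases the spread, so signatures have non-negative entries.

\subsection{Proposition}\label{halve} Let $\ell>0$. The equation:
\begin{equation}\label{key}
h(\fa)=h(\fb)\cup\la\cup\la
\end{equation}
defines a bijection between the elements $\fa\in W$ of spread $s$ and the pairs $(\fb,\la)$ in which $\fb\in W$ has spread less than $s$ and $\la\in L(r,\ell)$ for some $r\ge1$. Under this bijection, $r=\dgr(\fa)$ and $\fb=\om(\fa)$.

\begin{proof}
An element $\fb\in W$ has spread less than $s$ if and only if $h(\fb)$ has distinct parts. This is clear when $\fb$ has at least two entries. Otherwise both conditions hold, because $0<\ell=2(s-b_0)$ if $\fb=(b_0)$, and $0<\ell=s$ if $\fb$ is empty.

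Dividing multiplicities by two with remainder writes any partition uniquely as $\kappa\cup\la\cup\la$, where $\kappa$ has distinct parts. By Lemma \ref{pairs}, a partition with parts at most $\ell$ lies in $h(W)$ if and only if its $\kappa$ does. Since $h$ is injective, this gives the bijection. The maximal pairs of $\fa$ are in the same positions as the pairs of consecutive equal parts of $h(\fa)$. Hence the degree is the number of parts of $\la$, and $h(\om(\fa))=\kappa$ by Lemma \ref{pairs}(1).
\end{proof}

For example, let $\fa=(1,2,0,1,2,1,0)$, with $s=3$ and $\ell=10$. Then $h(\fa)=(2,2,3,5,5,5,7)$, so $\la=(2,5)$. The remainder $(3,5,7)$ is the slack partition of $\om(\fa)=(0,1,0)$.

\section{The structure theorem}\label{structure}

Fix $n,d_0,\dots,d_k\ge0$, and let $Q=Q_n(d_0,\dots,d_k)\subset A_n(m)$. Take $s$ and $\ell$ from \eqref{parameters}, so that $Q\subset W$ by Proposition \ref{sums}. If $\ell=0$, then $h$ vanishes on $Q$. By Proposition \ref{dictionary}, $Q$ then has at most one element, which has weight zero and is fixed by $\tau$.

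Suppose now that $\ell>0$. Then $r$ is defined and $n-2r\ge-1$. Let $B=Q_{n-2r}(d_r,\dots,d_k)$, and let $\beta(\fb)=((s,0)^r,\fb)$ for $\fb\in B$. For $\fa\in Q$, let $\Delta(\fa)$ be the partition $\la$ in \eqref{key}. We call an edge $\fa\to\fa'$ of $Q$ \emph{backward} if $\rk(\om(\fa'))<\rk(\om(\fa))$.

\subsection{Theorem}\label{main}
(1) The map $(\om,\Delta):Q\to B\times L(r,\ell)$ is a bijection. It commutes with $\tau$, and $\wt(\fa)=\wt(\om(\fa))+\wt(\Delta(\fa))$.

(2) For both the inclusion order and the edge order, $\Delta$ restricts to an isomorphism of ranked posets $\om^{-1}(\fb)\simeq L(r,\ell)$ for each $\fb\in B$, and $\beta$ is an order-preserving section of $\om$.

(3) Each edge of $Q$ that is not backward is sent by $\om$ to a point or to an edge. With the order generated by these edges, $Q$ is a split extension of $B$, in its edge order, by $L(r,\ell)$.

(4) Backward edges exist if and only if $d_{r-1}=1$ and $|B|>1$. Thus $\om$ preserves the edge order in precisely the remaining cases.

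\begin{proof}
(1) By Proposition \ref{sums}, the elements of $B$ have sum $m-rs$ and spread $s-d_{r-1}<s$, so $B\subset W$. Let $\fa$ and $(\fb,\la)$ correspond under Proposition \ref{halve}. Since $\spr(\fb)<s$, formula \eqref{sig} shows that $\fa\in Q$ if and only if $\la$ has $r$ parts and $\fb\in B$. The other two claims follow by applying Proposition \ref{dictionary}(3) to \eqref{key}.

(2) Let $\fa$ and $\fa'$ correspond to $(\fb,\la)$ and $(\fb,\la')$. If $\fa\le\fa'$ in either order, then $h(\fa)\le h(\fa')$. Counting the parts that are at most $t$, we get:
\[ p_t(h(\fb))+2p_t(\la)\ \ge\ p_t(h(\fb))+2p_t(\la')\qquad\text{for all } t, \]
so $\la\le\la'$. Conversely, suppose that $\la'$ covers $\la$, so that one part $t$ becomes $t+1$. Then $h(\fa')$ comes from $h(\fa)$ by adding one to the last two copies of $t$. By Proposition \ref{dictionary}(2), $\fa\to\fa'$ is an edge, and it moves a unit within a maximal pair. Therefore $\Delta$ is an isomorphism on the fiber, for either order.

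We have $h(\beta(\fb))=(0^{2r})\cup h(\fb)$, so $\beta(\fb)$ corresponds to $(\fb,0^r)$. Hence $\beta$ is a section, and (1) gives $\rk(\fa)=\rk(\beta(\fb))+\rk(\la)$. Attaching a fixed prefix preserves both edges and the inequalities \eqref{order}, so $\beta$ preserves both orders.

(3) An edge $\fa\to\fa'$ of $Q$ adds one to two consecutive parts $u\le v$ of $h(\fa)$. If $u=v$, no multiplicity changes parity, so $\om(\fa)=\om(\fa')$. Let $u<v$. Cancel pairs of equal parts to the left of these two positions, and likewise to their right. This reduces $h(\fa)$ and $h(\fa')$ to the weakly increasing lists:
\[ (X,u,v,Y)\qquad\text{and}\qquad(X,u+1,v+1,Y), \]
where $X$ and $Y$ are strictly increasing. The first list has a repeated part exactly when $X=(X',u)$, and the second exactly when $Y=(v+1,Y')$. Since $\om(\fa)$ and $\om(\fa')$ have the same length, either both of these conditions hold or neither does.

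If neither holds, the two lists are $h(\om(\fa))$ and $h(\om(\fa'))$, so $\om(\fa)\to\om(\fa')$ is an edge. If both hold, then:
\begin{equation}\label{back}
h(\om(\fa))=(X',v,v+1,Y'),\qquad h(\om(\fa'))=(X',u,u+1,Y'),
\end{equation}
and the edge is backward by Proposition \ref{dictionary}(3). So $\om$ is order-preserving once the backward edges are deleted. The deletion does not affect (2), because edges within a fiber and images of edges under $\beta$ are never backward.

(4) A backward edge satisfies \eqref{back}, so $\om(\fa)$ has a slack equal to $1$. Its spread $s-d_{r-1}$ is then at least $s-1$, which forces $d_{r-1}=1$. Clearly also $|B|>1$.

Conversely, let $d_{r-1}=1$ and $|B|>1$. The parameter $\ell$ belonging to $B$ is then positive. The proof of (2), applied to $B$, supplies an edge $\fb'\to\fb$ in $B$ that moves a unit within a maximal pair. That pair has sum $s-1$, so the slack partitions, taken with respect to $s$, have the form:
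\[ h(\fb')=(X,u,u+1,Y),\qquad h(\fb)=(X,u+1,u+2,Y). \]
Let $\fa,\fa'\in Q$ correspond to $(\fb,(0^{r-1},u))$ and $(\fb',(0^{r-1},u+2))$. Then:
\begin{align*}
h(\fa)&=(0^{2r-2},X,u,u,u+1,u+2,Y),\\
h(\fa')&=(0^{2r-2},X,u,u+1,u+2,u+2,Y),
\end{align*}
so $\fa\to\fa'$ is an edge, and it is backward.
\end{proof}

\subsection{Remark} To complete the theorem of the introduction, we check that $\om$ never preserves the inclusion order when $|B|>1$. Take an edge $\fb'\to\fb$ of $B$ as above. Since $\spr(\fb)<s$, for $0\le i\le n-2r+1$ we have:
\[ p_i(s,0,\fb)=s+p_{i-2}(\fb)\ \ge\ p_i(\fb)+1\ \ge\ p_i(\fb',0,s). \]
Hence $((s,0)^r,\fb)\le((s,0)^{r-1},\fb',0,s)$. These are the elements of $Q$ corresponding to $(\fb,0^r)$ and $(\fb',(0^{r-1},\ell))$, and yet $\fb>\fb'$.

\subsection{Example}\label{counter} Let $Q=Q_3(1,1)\subset L(3,3)$. Here $r=1$, $\ell=4$, and $B$ is the chain $(1,0)\to(0,1)$. Written as lists of parts, the fibers over $(1,0)$ and $(0,1)$ are, respectively:
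\begin{gather*}
002\to012\to022\to023\to033,\\
003\to013\to113\to123\to133.
\end{gather*}
The edge $013\to023$, that is, $(1,1,0,1)\to(1,0,1,1)$, is backward. It destroys one maximal pair and creates another. This possibility is overlooked in the case $i=j+1$ at the end of the proof of \cite[Theorem 4.1]{Dh2}.

No other projection works, for either order. In a split extension of $B$ by $L(1,4)$, the fiber over $(1,0)$ would be a five-element chain that is closed downward in $Q$. Its top would have rank at least $6$, so it would be $033$, $123$, or $133$. Each of these lies above $023$, and hence above the incomparable elements $022$ and $013$.

We finish with the chain decomposition. As observed in \cite{Dh2}, it does not depend on $\om$ being order-preserving.

\subsection{Corollary} Every $Q_n(d_0,\dots,d_k)$, and hence $L(m,n)$, has a $\tau$-stable decomposition into saturated chains of $L(m,n)$ such that the union of the chains of any given length is centered and rank-unimodal. In particular, $L(m,n)$ is rank-unimodal.

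\begin{proof}
Call a multiset of integers \emph{balanced} if it is a union of strings $\{-c,-c+2,\dots,c\}$. A subset of $L(m,n)$ is centered and rank-unimodal exactly when its multiset of weights is balanced. Unions of balanced multisets are balanced. So is the multiset of pairwise sums from two balanced multisets, since the strings with maxima $c$ and $c'$ produce the strings with maxima $|c-c'|,|c-c'|+2,\dots,c+c'$.

We use induction on $n$. If $n\le1$ or $\ell=0$, the level set is a single $\tau$-stable chain. Otherwise $r\le(n+1)/2<n$. Conjugation of partitions identifies $L(r,\ell)$ with $A_r(\ell)$, respecting $\tau$ and weights, so $L(r,\ell)$ has a decomposition of the required kind. Copy it into every fiber of $\om$ by Theorem \ref{main}(2). The resulting chains are saturated, and $\tau$ permutes them by Theorem \ref{main}(1).

The union of the chains of a given length corresponds to $B\times U$, where $U$ is the union of the chains of that length in $L(r,\ell)$. By induction, $B$ and $U$ have balanced weights. Since weights add, so does $B\times U$.
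\end{proof}

\end{document}
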